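\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nn}{\mathcal N}
\newcommand{\Nd}{\mathcal N_D}
\newcommand{\Proc}{\mathit{Proc}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\own}{\mathit{own}}
\newcommand{\nin}{n_{\mathit{init}}}
\newcommand{\nfin}{n_{\mathit{fin}}}
\newcommand{\NL}{\textsc{Nlogspace}}
\newcommand{\LOGCFL}{\textsc{LogCFL}}
\newcommand{\PT}{\textsc{Ptime}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\coNP}{\textsc{coNP}}
\newcommand{\PS}{\textsc{Pspace}}

\title[Soundness in weakly non-deterministic negotiations]{The complexity of soundness in weakly non-deterministic negotiations}
\author{Claude}
\date{Autonomous unpublished manuscript}

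\begin{document}

\begin{abstract}
Negotiations are a model of concurrency in which groups of processes meet and jointly select a result. A negotiation is sound if every partial execution can be finished. Esparza, Kuperberg, Muscholl and Walukiewicz stated that soundness is in \PT\ for acyclic, weakly non-deterministic negotiations. We determine the exact complexity of the problem for weakly and for very weakly non-deterministic negotiations, with and without cycles, and with and without a bound on the number of non-deterministic processes.

In the first part we lower the polynomial bound in two cases. The acyclic problem is \NL-complete under very weak non-determinism, and \LOGCFL-complete under weak non-determinism with a fixed number of non-deterministic processes.

In the second part we show that the remaining acyclic case is \coNP-complete. So the earlier theorem does not hold in its stated generality unless $\PT=\NP$, and we locate the error in its proof.

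In the third part we allow cycles. Soundness becomes \PS-complete for both classes. For weak non-determinism one non-deterministic process suffices for this, whereas for very weak non-determinism any fixed positive number of them gives a \coNP-complete problem.
\end{abstract}

\maketitle

\section{Introduction}

In a \emph{negotiation}, as introduced by Esparza and Desel \cite{ED13}, a fixed set of processes moves through a diagram of meeting points, called nodes. When all participants of a node are ready for it, they choose a result together. The result tells each of them for which nodes it is ready next. The model is a close relative of workflow Petri nets \cite{DE16}, and has the same basic correctness requirement, \emph{soundness}: no execution should make termination impossible.

Soundness is \PS-complete in general \cite{ED13}. A process is \emph{deterministic} if it is always ready for exactly one node. If all processes are deterministic, then soundness is in \PT\ \cite{ED14}, and in fact \NL-complete, as shown by Esparza, Kuperberg, Muscholl and Walukiewicz \cite{EKMW}. Two classes have been proposed between these extremes. In a \emph{weakly non-deterministic} negotiation every node has a deterministic participant. In a \emph{very weakly non-deterministic} one, the nodes for which a process is ready at any one time have a deterministic participant in common.

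Theorem~4.13 of \cite{EKMW} states that soundness is in \PT\ for acyclic, weakly non-deterministic negotiations, and the authors ask whether this problem is \PT-complete. They also prove \coNP-completeness for very weakly non-deterministic negotiations that are \emph{det-acyclic}, meaning that their deterministic part is acyclic. To our knowledge these bounds have not been revised since. We prove the following classification.

\begin{thm}\label{thm:main}
Fix $k\ge1$. For each class of negotiations below, soundness is complete for the complexity class shown. Here ``$\le k$'' means that at most $k$ processes are non-deterministic.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccc}
 & acyclic & det-acyclic & arbitrary\\ \hline
very weakly non-deterministic, $\le k$ & \NL & \coNP & \coNP\\
very weakly non-deterministic & \NL & \coNP$^*$ & \PS\\
weakly non-deterministic, $\le k$ & \LOGCFL & \coNP & \PS\\
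weakly non-deterministic & \coNP & \coNP$^*$ & \PS
\end{tabular}
\end{center}
\end{thm}

The two starred entries follow from \cite[Theorem~5.3]{EKMW}. The other entries come from three contributions.

The first contribution concerns the tractable cases. We characterize soundness by three conditions, one of which excludes \emph{conflicts} between enabled nodes. Under very weak non-determinism conflicts cannot arise, and we obtain an \NL\ algorithm. It even allows cycles through nodes whose participants are all deterministic, so its scope also includes all deterministic negotiations. For weak non-determinism we return to the \emph{omitting problem} of \cite{EKMW}, which asks for a run that contains some given steps and avoids others. It is solved there in polynomial time when the number of required steps is bounded. We remove this bound and show that the problem is \LOGCFL-complete. From this we derive the \LOGCFL\ entry of the table. In particular, none of these problems is \PT-complete unless $\LOGCFL=\PT$.

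The second contribution is that detecting conflicts is hard in general: soundness of acyclic, weakly non-deterministic negotiations is \coNP-complete. This contradicts Theorem~4.13 of \cite{EKMW} unless $\PT=\NP$. We give small counterexamples to two lemmas in its proof. The algorithm of \cite{EKMW} is correct for very weakly non-deterministic negotiations, so the answer that it gives to the original question of \cite{ED13} stands.

The third contribution settles the cyclic case. The state of a non-deterministic process depends only on its last step, but we show that the process can store information in the order in which it visits concurrent nodes. This makes soundness \PS-hard even under very weak non-determinism. The construction needs many non-deterministic processes, and we prove that with a fixed number of them unsoundness has short certificates. Under weak non-determinism a single one is enough for \PS-hardness.

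\subsection*{Related work}
Very weakly non-deterministic negotiations are called \emph{weakly deterministic} in \cite{ED13,DEH19}, where a complete set of reduction rules is given for the acyclic ones. Games on negotiations are studied in \cite{Hof15}, and \cite{EKMW} treats the omitting problem as a safety game. Our algorithm searches for a strategy in that game, but only along a spanning tree of the run. Esparza, Muscholl and Walukiewicz \cite{EMW17} decompose sound deterministic negotiations hierarchically and derive polynomial static analyses. Our treatment of loops in Section~\ref{sec:bounded-cyclic} is in the same spirit. For sound acyclic free-choice workflow nets, reachability and covering can be decided in quadratic time \cite{PSA26}. These last two papers concern models without non-deterministic processes.

\subsection*{Overview}
Section~\ref{sec:def} fixes notation and proves three basic lemmas. Section~\ref{sec:tract} contains the \NL\ and \LOGCFL\ results. Section~\ref{sec:intract} proves \coNP-hardness in the acyclic case and discusses the earlier proof. Section~\ref{sec:cyclic} treats the last two columns of the table, and Section~\ref{sec:conc} concludes.

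\section{Negotiations}\label{sec:def}

We follow the notation of \cite{EKMW}. A \emph{negotiation} $\Nn=\langle\Proc,N,\dom,R,\delta\rangle$ has finite sets of processes, nodes and results. Each node $n$ has a non-empty set $\dom(n)$ of participants, and is a \emph{$p$-node} if $p\in\dom(n)$. There are two distinct nodes $\nin,\nfin$ with domain $\Proc$. The node $\nfin$ has no result, and every other node has at least one. A \emph{location} is a pair $(n,a)$ with $a$ a result of $n$. For each location $(n,a)$ and $p\in\dom(n)$, the set $\delta(n,a,p)$ is a non-empty set of $p$-nodes. These sets and $\{\nin\}$ are the \emph{ready sets}. We identify a singleton with its element.

\subsection*{Configurations and runs}
A \emph{configuration} $C$ assigns a ready set to each process. Initially all processes have $\{\nin\}$. A node $n$ is \emph{enabled} if $n\in C(p)$ for all $p\in\dom(n)$. Then any location $(n,a)$ can be executed, which replaces $C(p)$ by $\delta(n,a,p)$ for all $p\in\dom(n)$. A \emph{run} is a finite sequence of locations that can be executed in turn. Adjacent locations with disjoint domains can be swapped. A run is \emph{initial} if it starts in the initial configuration, and \emph{successful} if moreover $\nfin$ is enabled at its end. We count $\nfin$ among the nodes of a successful run. A \emph{deadlock} is a configuration that enables no node.

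\subsection*{Soundness}
A negotiation is \emph{sound} if each initial run is a prefix of a successful run.

\begin{rem}
The formal definition in \cite{EKMW} requires all ready sets to equal $\{\nfin\}$ at the end of a successful run, while the examples there are read as above. Theorem~\ref{thm:main} holds under both readings. In our reductions $\nfin$ occurs only in singleton ready sets, and deleting $\nfin$ from all larger ready sets turns the strict reading into ours.
\end{rem}

\subsection*{Paths and acyclicity}
The \emph{graph} of $\Nn$ has an edge from $n$ to $n'$, labelled $(p,a)$, whenever $n'\in\delta(n,a,p)$. A \emph{$p$-path} uses only edges of $p$. A \emph{circuit} is a non-empty closed path, not necessarily simple. A node of a circuit \emph{dominates} it if its domain includes the domains of all nodes of the circuit. The negotiation is \emph{acyclic} if it has no circuit.

\subsection*{Determinism}
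A process $p$ is \emph{deterministic} if all sets $\delta(n,a,p)$ are singletons, and a negotiation is deterministic if all its processes are. Let $D$ be the set of deterministic processes and $\dom_D(n)=\dom(n)\cap D$. A \emph{guard} of a ready set is a process of $D$ that participates in all its nodes. The negotiation is \emph{weakly non-deterministic} if $\dom_D(n)\neq\emptyset$ for all $n$, and \emph{very weakly non-deterministic} if each ready set has a guard. In the latter case we fix one guard for each ready set, and delete the nodes that belong to no ready set. The negotiation is then weakly non-deterministic as well.

For $\emptyset\ne Q\subseteq D$, the \emph{restriction} $\Nn_Q$ keeps the processes of $Q$ and the nodes in which one of them participates. It is a deterministic negotiation. Erasing all other nodes \emph{projects} the initial and successful runs of $\Nn$ to initial and successful runs of $\Nn_Q$. If $\Nn$ is weakly non-deterministic, then each of its runs is a run of $\Nd$. We call $\Nn$ \emph{det-acyclic} if $\Nd$ is acyclic.

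Soundness is in \PS\ \cite{ED13}. In a det-acyclic, weakly non-deterministic negotiation no run repeats a node. So unsoundness is witnessed by a short run to a deadlock, and soundness is in \coNP. We use two further published results.
\begin{itemize}
\item[(K1)] Soundness of deterministic negotiations is in \NL\ \cite[Theorem~3.11]{EKMW}.
\item[(K2)] In a sound deterministic negotiation, each circuit reachable from $\nin$ has a dominating node (\cite[Lemma~2]{ED14}, restated as \cite[Lemma~3.5]{EKMW}).
\end{itemize}

\subsection*{Conflicts and choices}
A \emph{conflict} is a configuration that enables two distinct nodes with a common participant. A negotiation is \emph{conflict-free} if no conflict is reachable. Very weakly non-deterministic negotiations, and in particular deterministic ones, are conflict-free. Indeed, two enabled $p$-nodes both contain the guard of $C(p)$, which is ready for only one node.

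A \emph{choice} $\sigma$ assigns to each node $n\ne\nfin$ an infinite sequence of its results. A run \emph{follows} $\sigma$ if for each $n$ the results that it takes at $n$ form a prefix of $\sigma(n)$. The next lemma is an instance of Keller's confluence argument \cite{Kel75}.

\begin{lem}\label{lem:confl}
Let $\Nn$ be conflict-free, and let $w$ be a successful run following $\sigma$. Every initial run following $\sigma$ is a prefix of a successful run that follows $\sigma$ and is a permutation of $w$.
\end{lem}
\begin{proof}
We use induction on the length of the run. Let $uv$ be such a permutation, and let $u(n,a)$ be a run following $\sigma$. As long as $v$ does not execute $n$, this node stays enabled and, by conflict-freeness, is disjoint from the nodes executed. It cannot be enabled together with $\nfin$, so it occurs in $v$. Its first occurrence in $v$ has result $a$, and can be moved to the front of $v$.
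\end{proof}

\begin{lem}\label{lem:lift}
Let $\Nn$ be sound and $\emptyset\ne Q\subseteq D$. Then $\Nn_Q$ is sound, and every successful run of $\Nn_Q$ is a permutation of the projection of a successful run of $\Nn$.
\end{lem}
\begin{proof}
Let $u$ be an initial run of $\Nn_Q$. In a run of $\Nn$, call the $i$-th occurrence of a node \emph{prescribed} if the node occurs at least $i$ times in $u$. Consider the initial runs of $\Nn$ in which all prescribed occurrences have the same result as in $u$. Among them choose $v$ with the most prescribed occurrences, and extend it to a successful run $vv'$.

There is no prescribed occurrence in $v'$. Otherwise we could stop at the first one and give it the result it has in $u$, contradicting the choice of $v$. So $u$ and the projection of $vv'$ follow a common choice. By Lemma~\ref{lem:confl} for $\Nn_Q$, the run $u$ extends to a successful permutation of this projection. If $u$ is already successful, then it has no proper extension.
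\end{proof}

\begin{lem}\label{lem:dead}
If $\Nn$ is weakly non-deterministic and unsound, and $\Nd$ is sound, then $\Nn$ has a reachable deadlock.
\end{lem}
\begin{proof}
Take an initial run $u$ that cannot be completed in $\Nn$. Complete it in $\Nd$ to a successful run $w$, following some choice $\sigma$. By Lemma~\ref{lem:confl} for $\Nd$, initial runs following $\sigma$ have length at most $|w|$. A maximal extension of $u$ in $\Nn$ that follows $\sigma$ therefore ends in a deadlock.
\end{proof}

\section{Acyclic negotiations: Tractable cases}\label{sec:tract}

We first characterize soundness, and then show how to test the characterization in the two tractable cases.

\subsection{Soundness and conflicts}

The characterization needs less than acyclicity.

\begin{defi}
A negotiation is \emph{nd-acyclic} if no circuit passes through a node that has a non-deterministic participant.
\end{defi}

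All acyclic negotiations and all deterministic negotiations are nd-acyclic. Order the nodes lexicographically by the number of nodes from which they are reachable, then by the least index in their strongly connected component, and then by their own index. In this linear order $\prec$ the components are intervals, and edges between components go upwards. Since \NL\ is closed under complement \cite{Imm88,Sze88}, the relation $\prec$ can be evaluated in \NL.

Let $\Nn$ be nd-acyclic and weakly non-deterministic, and let $w$ be a successful run of $\Nd$. For a non-deterministic process $p$, no $p$-node occurs twice in $w$. List the $p$-nodes of $w$ as $\nin=m_0\prec\dots\prec m_r=\nfin$, and let $a_i$ be the result of $m_i$ in $w$. We call $w$ \emph{compatible} if $m_{i+1}\in\delta(m_i,a_i,p)$ for all such $p$ and all $i<r$. This property is invariant under permutations of $w$.

\begin{prop}\label{prop:char}
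An nd-acyclic, weakly non-deterministic negotiation $\Nn$ is sound iff
\begin{itemize}
\item[(S1)] $\Nd$ is sound,
\item[(S2)] every successful run of $\Nd$ is compatible, and
\item[(S3)] $\Nn$ is conflict-free.
\end{itemize}
\end{prop}
\begin{proof}
Let $\Nn$ be sound. In a successful run of $\Nn$ the $p$-nodes form a $p$-path, which is increasing if $p$ is non-deterministic. So such a run is compatible, and Lemma~\ref{lem:lift} gives (S1) and (S2).

Suppose that a reachable configuration enables two $p$-nodes $m\prec n$. Then $p$ is non-deterministic. Also $n\neq\nfin$, because $m$ has a deterministic participant. After $n$ is executed, $p$ is only ever ready for nodes above $n$. So the deterministic participants of $m$ wait at $m$ forever, contradicting soundness.

Conversely, assume (S1)--(S3), and let $u$ be an initial run of $\Nn$. Extend it to a successful run $w$ of $\Nd$. Sort $w$ by components, by repeatedly swapping adjacent locations $(n,a)(m,b)$ such that the component of $m$ precedes that of $n$. Such locations share no deterministic process, since there is no edge from $n$ to $m$. The outcome is a successful run of $\Nd$ that follows the same choices as $w$. By (S2) it is a successful run of $\Nn$. By (S3) and Lemma~\ref{lem:confl}, $u$ can be completed in $\Nn$.
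\end{proof}

\subsection{Very weakly non-deterministic negotiations}

Here (S3) always holds, and three deterministic processes suffice to exhibit a violation of (S2).

\begin{lem}\label{lem:three}
Let $\Nn$ be nd-acyclic and very weakly non-deterministic, with $\Nd$ sound. Then (S2) fails iff there are a non-deterministic process $p$, two $p$-nodes $m\prec n$, a result $a$ of $m$, and processes $d\in\dom_D(m)$, $d'\in\dom_D(n)$ with the following property. If $q$ is the guard of $\delta(m,a,p)$, then $\Nn_{\{d,d',q\}}$ has a successful run that contains $(m,a)$ and $n$, but no node $n'\in\delta(m,a,p)$ with $n'\preceq n$.
\end{lem}
\begin{proof}
In an incompatible run, take $\prec$-consecutive $p$-nodes $m\prec n$ such that the run contains $(m,a)$ and $n\notin\delta(m,a,p)$. All elements of $\delta(m,a,p)$ are $p$-nodes above $m$, so those in the run are above $n$. The projection of the run is as required.

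Conversely, apply Lemma~\ref{lem:lift} to $\Nd$ to lift the given run to a successful run $w$ of $\Nd$. It contains $(m,a)$ and $n$. The elements of $\delta(m,a,p)$ are $q$-nodes, so the projection erases none of them. Hence $w$ contains no such element $n'\preceq n$. The least $p$-node of $w$ above $m$ is at most $n$, so it is not in $\delta(m,a,p)$.
\end{proof}

\begin{thm}\label{thm:nl}
Soundness of nd-acyclic, very weakly non-deterministic negotiations is \NL-complete. Hardness holds already for acyclic deterministic negotiations.
\end{thm}
\begin{proof}
Condition (S1) is tested by (K1). A restriction to three deterministic processes has at most $|N|^3$ configurations, so the condition of Lemma~\ref{lem:three} is in \NL, and so is its negation.

For hardness, take an acyclic graph with vertices $s,t$. The nodes are its vertices together with $\nin$, $\nfin$ and a new node $x$, all with domain $\{d,d'\}$. From $\nin$ both processes go to $s$. Each edge is a result that moves both processes along it. Every vertex, and also $x$, has a result that sends both to $\nfin$. Finally, $t$ has a result that sends $d$ to $x$ and $d'$ to $\nfin$. This negotiation is sound iff $t$ is not reachable from $s$.
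\end{proof}

\subsection{Omitting problem}

Recall that \LOGCFL\ consists of the languages logspace reducible to a context-free language, and that $\NL\subseteq\LOGCFL\subseteq\textsc{NC}^2$. It is the class accepted in polynomial time by non-deterministic logspace machines with an auxiliary stack \cite{Sud78}. It is closed under complement and under logspace Turing reductions \cite{BCDRT}.

In this subsection $\Nn$ is sound, acyclic and deterministic. We delete the nodes not reachable from $\nin$, as they occur in no run. The \emph{omitting problem} asks, given $\Nn$ and sets $P,B$ of nodes and locations, whether some successful run contains all of $P$ and nothing from $B$. There is no bound on $|P|$.

As no run repeats a node, a choice $\sigma$ is now simply one result per node. A \emph{$\sigma$-edge} leaves a node $n$ with result $\sigma(n)$, and a \emph{$\sigma$-path} is a possibly empty path of $\sigma$-edges. By Lemma~\ref{lem:confl}, $\sigma$ determines a successful run up to permutation. We call it the \emph{run of $\sigma$}, and write $V_\sigma$ for its set of nodes. The $d$-nodes of $V_\sigma$ are exactly the nodes on the $d$-path from $\nin$ that follows $\sigma$. Hence $V_\sigma$ is the set of nodes reachable from $\nin$ by $\sigma$-paths.

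Call $U\subseteq V_\sigma\setminus\{\nfin\}$ \emph{closed} if it contains all nodes of $V_\sigma$ that have a $\sigma$-edge into $U$. The nodes of an initial run following $\sigma$ form a closed set. Conversely, listing a closed set $U$ in increasing order gives an initial run following $\sigma$. This run enables $n\in V_\sigma\setminus U$ iff $U$ contains all nodes of $V_\sigma$ with a $\sigma$-edge to $n$.

\begin{lem}\label{lem:omit}
The omitting problem is in \LOGCFL.
\end{lem}
\begin{proof}
Let $\own(n)$ be the first process of $\dom(n)$. We begin by eliminating $P$. The path of $d=\own(m)$ increases from the least node $\nin$ to the greatest node $\nfin$. So a successful run contains $m$ iff it omits all locations $(n,a)$ with $d\in\dom(n)$ and $n\prec m\prec\delta(n,a,d)$. To require a location $(m,a)$, we omit in addition the other locations of $m$. Omitting a node amounts to omitting all its locations, and is impossible for $\nfin$. We may thus assume that $P=\emptyset$ and that $B$ consists of locations.

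The \emph{children} of a location $(n,a)$ are the nodes $n'$ with $\own(n')\in\dom(n)$ and $\delta(n,a,\own(n'))=n'$. The algorithm visits $\nin$. To visit $n\ne\nfin$, it guesses a location $(n,a)\notin B$, rejecting if there is none, and recursively visits the children of $(n,a)$. Visiting $\nfin$ does nothing. This needs logarithmic space and a stack.

No computation visits a node twice. Suppose otherwise, and consider the first repeated visit, say of $n$. The guesses made so far are part of a choice $\sigma$, and all visited nodes are in $V_\sigma$. Both callers of $n$ immediately precede $n$ on the path of $\own(n)$, so they are the same node. But this node was visited only once, and it calls each child once.

So the running time is polynomial, and the guesses of an accepting computation are part of a choice $\sigma$. Every node of $V_\sigma\setminus\{\nin\}$ is a child of the location that precedes it on the path of its owner. By induction along $\prec$, the computation visits exactly $V_\sigma$, so the run of $\sigma$ omits $B$. Conversely, if the run of $\sigma$ omits $B$, then guessing according to $\sigma$ leads to acceptance.
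\end{proof}

We also need a variant of the problem that constrains causal dependencies. It rests on the following fact, which is implicit in the analysis of races in \cite[Section~6]{EKMW}.

\begin{lem}\label{lem:path}
If $x,y\in V_\sigma$ and there is a path from $x$ to $y$, then there is a $\sigma$-path from $x$ to $y$.
\end{lem}
\begin{proof}
Let $U$ be the set of nodes of $V_\sigma$ that are not reachable from $x$ by a $\sigma$-path. It is closed, and listing it gives a run that enables $x$. Suppose that $y\in U$. By shortening the path we may assume that $y$ is its only node in $U$. Change $\sigma$ on the earlier nodes of the path so that it follows the path, obtaining $\tau$. The listing of $U$ also follows $\tau$, so $U$ is closed for $\tau$, and $x\in V_\tau$. The node before $y$ on the path is then in $V_\tau\setminus U$ and has a $\tau$-edge into $U$, a contradiction.
\end{proof}

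Let $X$ be a set of nodes and $Y$ a set of locations. A $\sigma$-path \emph{meets} $Y$ if $(y,\sigma(y))\in Y$ for one of its nodes $y$, possibly the last. We say that $\sigma$ \emph{separates} $X$ from $Y$ if no $\sigma$-path from a node of $X\cap V_\sigma$ meets $Y$.

\begin{lem}\label{lem:sep}
Given $\Nn,P,X,Y$, it can be decided in \LOGCFL\ whether some choice separates $X$ from $Y$ and has a run containing $P$.
\end{lem}
\begin{proof}
As in Lemma~\ref{lem:omit}, replace $P$ by a set $B$ of locations to be omitted. Call a node $z$ \emph{safe} if there is a choice $\sigma$ such that no $\sigma$-path from $z$ meets $B\cup Y$. For each safe $z\neq\nfin$, let $\tau(z)$ be the result of $z$ in such a choice. Then $(z,\tau(z))\notin B\cup Y$, and all $\tau$-edges from $z$ lead to safe nodes.

A node $z$ is safe iff some successful run contains $z$ and omits the locations of $B\cup Y$ whose node is reachable from $z$. The implication from right to left is clear. For the other one, modify the witnessing choice along a path from $\nin$ to $z$, so that $z\in V_\sigma$, and apply Lemma~\ref{lem:path}. Thus safety is an instance of the omitting problem.

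The desired choice exists iff some successful run omits $B$ and all unsafe nodes of $X$. Indeed, for a desired choice $\sigma$ all nodes of $X\cap V_\sigma$ are safe. Conversely, take the choice of such a run and replace it by $\tau$ on the safe nodes. A path from $\nin$ that follows the new choice avoids $B$ and $X$ as long as it is at unsafe nodes. From its first safe node on, it avoids $B\cup Y$. So two rounds of omitting queries solve the problem.
\end{proof}

\subsection{Boundedly many non-deterministic processes}

Let $\Nn$ be acyclic and weakly non-deterministic, and assume (S1) and (S2). We use the notation of the previous subsection for $\Nd$. To detect conflicts we guess the last location of every non-deterministic process.

\begin{lem}\label{lem:skip}
Under these assumptions, $\Nn$ is unsound iff there are a location $(m_p,a_p)$ with $p\in\dom(m_p)$ for each non-deterministic $p$, nodes $x$ and $n\neq\nfin$, and a choice $\sigma$ such that:
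\begin{enumerate}
\item $n\in\delta(m_p,a_p,p)$ for all non-deterministic $p\in\dom(n)$;
\item $m_p\prec x\prec n$ for some non-deterministic $p\in\dom(x)\cap\dom(n)$;
\item the run of $\sigma$ contains $x$, $n$ and all $(m_p,a_p)$, and $\sigma$ separates $X$ from $Y$.
\end{enumerate}
Here $X$ consists of the $p$-nodes above $m_p$, for all non-deterministic $p$. The set $Y$ consists of the locations of the $p$-nodes $y\preceq m_p$, for all non-deterministic $p$, and of the locations that send a deterministic process to $n$.
\end{lem}
\begin{proof}
Suppose that $\Nn$ is unsound. By Proposition~\ref{prop:char}, some initial run reaches a conflict. Let $\sigma$ be a choice that it follows. Say that a run \emph{skips} $x\in V_\sigma$ if it does not contain $x$, but contains a larger node that shares a non-deterministic process with $x$. Both nodes of the conflict are in $V_\sigma$, and executing the larger one skips the smaller one.

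Take a shortest initial run $u\,(n,\sigma(n))$ of $\Nn$ that follows $\sigma$ and skips some node $x$. Then $u$ is non-empty and skips nothing. Let $(m_p,a_p)$ be the last location of $p$ in $u$. The $p$-nodes of $u$ are exactly those of $V_\sigma$ up to $m_p$, and (1) and (2) follow. The nodes of $u$ form a closed set that is disjoint from $X$, and $u$ contains every location of $Y$ in the run of $\sigma$. This gives (3).

Conversely, let $U$ be the set of nodes of $V_\sigma$ from which some $\sigma$-path meets $Y$. It is closed and disjoint from $X$. So for each non-deterministic $p$, its $p$-nodes are exactly those of $V_\sigma$ up to $m_p$. In particular $x,n\notin U$. By (S2), listing $U$ gives a run of $\Nn$. By (1) and the definition of $Y$, this run enables $n$. Once $(n,\sigma(n))$ is executed, $x$ can no longer occur. Every successful run following $\sigma$ contains $x$, so a maximal continuation following $\sigma$ ends in a deadlock.
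\end{proof}

\begin{thm}\label{thm:logcfl}
For every fixed $k\ge1$, soundness of acyclic, weakly non-deterministic negotiations with at most $k$ non-deterministic processes is \LOGCFL-complete. The omitting problem is \LOGCFL-complete too.
\end{thm}
\begin{proof}
We first test (S1) by (K1). Condition (S2) fails iff there are a non-deterministic $p$, two $p$-nodes $m\prec n$ and a result $a$ with $n\notin\delta(m,a,p)$, such that a successful run of $\Nd$ contains $(m,a)$ and $n$ and omits the $p$-nodes strictly between them. This takes polynomially many omitting queries. Finally, for fixed $k$ we can enumerate in logarithmic space the locations and nodes of Lemma~\ref{lem:skip}, and test (3) by Lemma~\ref{lem:sep}.

For hardness, fix a context-free grammar in Chomsky normal form with axiom $S$. Add a non-terminal $Z$ without terminal rules, and the rules $A\to ZZ$ for all non-terminals $A$, including $Z$. The language is unchanged, and each non-terminal now has a binary rule. Given a word $w_1\cdots w_\ell$ with $\ell\ge1$, we take deterministic processes $d_i,e_i$ for $1\le i\le\ell$, and one more process $p$. Besides $\nin$ and $\nfin$, there are the following nodes.
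\begin{itemize}
\item For $i\le j$, a node $[A,i,j]$ whose deterministic participants are all $d_h,e_h$ with $i\le h\le j$. If $i<j$, it has one result for each rule $A\to A'A''$ and each $i\le h<j$. This result sends the processes of index at most $h$ to $[A',i,h]$, and the others to $[A'',h+1,j]$.
\item The nodes $[A,i,i]$ are called \emph{leaves}. They have one result, which sends $d_i$ to $y_i$ and $e_i$ to $t$. A leaf is \emph{bad} if $A\to w_i$ is not a rule. Among the nodes $[A,i,j]$, the process $p$ participates exactly in the bad leaves.
\item Nodes $y_i$ with domain $\{d_i,p\}$, and a node $t$ with domain $\{e_1,\dots,e_\ell,p\}$. They have one result, which sends the deterministic participants to $\nfin$.
\end{itemize}
From $\nin$ all deterministic processes go to $[S,1,\ell]$. Let $T_i$ consist of $y_i$ and the bad leaves at position $i$, and let $T_{\ell+1}=\{t\}$. The ready set of $p$ is $T_1\cup\{t\}$ after $\nin$, is $\{y_i\}$ after a bad leaf at position $i$, is $T_{i+1}$ after $y_i$, and is $\{\nfin\}$ after $t$.

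This negotiation is acyclic and computable in logarithmic space. A run of $\Nd$ unfolds a tree with exactly one leaf at each position, so (S1) and (S2) hold. All ready sets other than $T_1\cup\{t\}$ have a guard, and so does $T_1$. Hence a conflict is reachable iff $t$ can become enabled before the second step of $p$, in which case $y_1$ is enabled too. This happens iff some tree has no bad leaf, that is, iff the word is in the language. As \LOGCFL\ is closed under complement, soundness is \LOGCFL-hard. Asking for a run of $\Nd$ that omits the bad leaves shows the same for the omitting problem.
\end{proof}

\section{Acyclic negotiations: The intractable case}\label{sec:intract}

If many non-deterministic processes participate in a node, then deciding whether all of them can be ready for it too early is as hard as satisfiability.

\begin{thm}\label{thm:conp}
Soundness of acyclic, weakly non-deterministic negotiations is \coNP-complete, even with only two deterministic processes.
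\end{thm}
\begin{proof}
Membership was noted in Section~\ref{sec:def}. Let $\varphi$ be a conjunction of non-empty clauses $c_1,\dots,c_s$ over $x_1,\dots,x_r$, with $s\ge 1$. We take deterministic processes $d,d'$ and a process $p_j$ for each clause. Besides $\nin$ and $\nfin$, the nodes are:
\begin{itemize}
\item $m_1,\dots,m_r$, with domain $\{d\}$;
\item the literals $\lambda\in\{x_i,\overline{x_i}\}$, with domain $\{d\}\cup\{p_j:\lambda\in c_j\}$;
\item $u$ with domain $\{d,p_1,\dots,p_s\}$, and $v$ with domain $\{d',p_1,\dots,p_s\}$.
\end{itemize}
Only the nodes $m_i$ have more than one result. They select a literal of $x_i$, and the deterministic processes move as follows:
\[
d:\ \nin\to m_1\to(x_1\text{ or }\overline{x_1})\to\dots\to m_r\to(x_r\text{ or }\overline{x_r})\to u\to\nfin,
\qquad d':\ \nin\to v\to\nfin .
\]
After $\nin$, the process $p_j$ is ready for $u$ and for the literals of $c_j$. After a literal of $x_i$, it is ready for $u$, for $v$, and for the literals of $c_j$ whose variable has index greater than $i$. After $u$ it is ready for $v$, and after $v$ for $\nfin$. Every node contains $d$ or $d'$. All edges go forward in the order $\nin,m_1,x_1,\overline{x_1},\dots,m_r,x_r,\overline{x_r},u,v,\nfin$.

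Until $u$ or $v$ is executed, the node at which $d$ waits is always enabled. During this time $p_j$ is ready for $v$ iff $d$ has executed a literal of $c_j$. If $\varphi$ is satisfiable, let $d$ execute a satisfying assignment, and then execute $v$. Now $d$ waits at $u$ and all other processes wait at $\nfin$, which is a deadlock. If $\varphi$ is unsatisfiable, then $v$ is never enabled before $u$ is executed. So every maximal run ends with $u$ and $v$, in this order, and is successful.
\end{proof}

\begin{rem}\label{rem:error}
The proof of \cite[Theorem~4.13]{EKMW} uses two lemmas that fail because of conflicts. Consider three processes $d,d',p$, nodes $u,v$ with domains $\{d,p\}$ and $\{d',p\}$, and one result per non-final node. Let $d$ move along $\nin,u,\nfin$, and $d'$ along $\nin,v,\nfin$. Let $p$ be ready for $\{u,v\}$ after $\nin$, for $\{v\}$ after $u$, and for $\{\nfin\}$ after $v$. Executing $v$ before $u$ gives a deadlock, although (S1) and (S2) hold.

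Lemma~4.10 of \cite{EKMW} claims that, with one non-deterministic process, unsoundness is equivalent to the failure of (S1) or to the existence of a certain omitting run. Given (S1), such a run exists exactly when (S2) fails. So the example refutes the lemma. Its proof overlooks that $p$ may already have moved past the node at which a deterministic process waits.

Now add to all four nodes a process $p'$ that is ready for $\{u,\nfin\}$ after $\nin$, for $\{v\}$ after $u$, and for $\{\nfin\}$ after $v$. The negotiation becomes sound, while its restriction to $d,d',p$ is not. This refutes Lemma~4.12 of \cite{EKMW}, according to which the non-deterministic processes can be checked one at a time.

The algorithm of \cite{EKMW} thus decides (S1) and (S2). By Proposition~\ref{prop:char}, it is correct on all conflict-free inputs. We use neither of the two lemmas.
\end{rem}

\section{Beyond acyclicity}\label{sec:cyclic}

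We prove the two \PS\ lower bounds first. Then we turn to the one cyclic case that is easier than the general problem.

\subsection{Very weakly non-deterministic negotiations}

The idea of the reduction is to arrange concurrent nodes in a ring. A non-deterministic process may enter the ring anywhere and must then go around it once. The last node that it visits reveals where it entered. The final test uses a cycle of precedence constraints, an idea taken from \cite[Theorem~5.3]{EKMW}.

\begin{thm}\label{thm:pspace-vw}
Soundness of very weakly non-deterministic negotiations is \PS-complete.
\end{thm}
\begin{proof}
It is \PS-complete to decide whether deterministic finite automata $\mathcal A_1,\dots,\mathcal A_r$ over an alphabet $\Sigma$ accept a common word \cite{Koz77}. We may assume that $r\ge2$ and that all automata have state set $\mathbb Z_\kappa$ and initial state $0$. Let $F_i$ be the accepting set of $\mathcal A_i$, and $s\cdot_i\alpha$ the successor of state $s$ under letter $\alpha$. Indices $i$ are taken modulo $r$.

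For every $i$ we take a non-deterministic process $p_i$, and deterministic processes $l_i$ and $d_{i,s},e_{i,s}$ for $s\in\mathbb Z_\kappa$. There is a node $c$ with domain $D$ and results $\Sigma\cup\{\mathit{stop}\}$. There is a node $z$ that contains all processes and sends them to $\nfin$. Further, for every $i$ there is a \emph{block} of nodes with one result each:
\begin{align*}
\dom(f_{i,\alpha,t})&=\{p_i,e_{i,t}\}\cup\{d_{i,s}:s\cdot_i\alpha=t\}, &
\dom(h_{i,t})&=\{p_i,d_{i,t},e_{i,t}\},\\
\dom(u_i)&=\{p_i,l_{i-1}\}\cup\{d_{i,s}:s\in F_i\}, &
\dom(v_i)&=\{p_i,l_i\}\cup\{d_{i,s}:s\notin F_i\}.
\end{align*}
From $\nin$ the deterministic processes go to $c$. Depending on the result at $c$, they continue as follows.
\[
\begin{array}{c|l|l}
 & \text{result }\alpha\in\Sigma & \text{result }\mathit{stop}\\ \hline
d_{i,s} & c\to f_{i,\alpha,\,s\cdot_i\alpha}\to h_{i,s}\to c & c\to(u_i\text{ if }s\in F_i,\text{ else }v_i)\to z\\
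e_{i,t} & c\to f_{i,\alpha,t}\to h_{i,t}\to c & c\to z\\
l_i & c\to c & c\to v_i\to u_{i+1}\to z
\end{array}
\]
For $q\in\{d_{i,s},e_{i,s}\}$, let $T(q)$ be the set of $q$-nodes in block $i$. The ready set of $p_i$ is
\begin{gather*}
T(d_{i,0})\text{ after }\nin,\qquad T(e_{i,t+1})\text{ after }f_{i,\alpha,t},\qquad T(d_{i,t+1})\text{ after }h_{i,t},\\
\{v_i,z\}\text{ after }u_i,\qquad\{u_i,z\}\text{ after }v_i .
\end{gather*}
The set $T(q)$ has guard $q$, and the last two sets have guards $l_i$ and $l_{i-1}$. So the negotiation is very weakly non-deterministic.

Let $C(s_1,\dots,s_r)$ be the configuration in which all deterministic processes are at $c$ and each $p_i$ has ready set $T(d_{i,s_i})$. It enables only $c$. Executing $\nin$ leads to $C(0,\dots,0)$.

Suppose that $(c,\alpha)$ is executed from $C(s_1,\dots,s_r)$, and put $t=s_i\cdot_i\alpha$. All nodes of block $i$ contain $p_i$, and $p_i$ can only move at the node where its current guard waits. So block $i$ executes, independently of the other blocks, exactly the sequence
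\[
f_{i,\alpha,t},\ f_{i,\alpha,t+1},\ \dots,\ f_{i,\alpha,t-1},\ h_{i,t},\ h_{i,t+1},\ \dots,\ h_{i,t-1}.
\]
Here the guard after $f_{i,\alpha,t-1}$ is $e_{i,t}$, which has already advanced to $h_{i,t}$. The guard after $h_{i,t-1}$ is $d_{i,t}$, which is back at $c$. The node $c$ is enabled again exactly when all blocks have finished, and the configuration is then $C(s_1\cdot_1\alpha,\dots,s_r\cdot_r\alpha)$.

Suppose instead that $(c,\mathit{stop})$ is executed. Then $p_i$ requires $u_i$ before $v_i$ if $s_i\in F_i$, and $v_i$ before $u_i$ otherwise. The process $l_i$ requires $v_i$ before $u_{i+1}$. These are the only constraints on the $2r$ nodes $u_i,v_i$. They orient the edges of the cycle $u_1,v_1,u_2,\dots,v_r,u_1$, and the orientation is cyclic iff all $s_i$ are accepting. In that case we have a deadlock. Otherwise every maximal continuation executes these $2r$ nodes and then $z$, and is successful.

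Any initial run that has not yet chosen $\mathit{stop}$ can finish its current round and then choose $\mathit{stop}$. So the negotiation is sound iff the automata accept no common word.
\end{proof}

\subsection{Weakly non-deterministic negotiations with one non-deterministic process}

Without guards, one process can choose among several enabled nodes. We let it play the role of the empty square in a sliding block puzzle.

\begin{thm}\label{thm:pspace-w}
Soundness of weakly non-deterministic negotiations is \PS-complete, even with a single non-deterministic process.
\end{thm}
\begin{proof}
Consider a square board in which all squares but one hold a unit block. Each block is movable horizontally only, movable vertically only, or immovable. A move slides an adjacent block into the empty square, in a direction allowed for that block. Brunner et al.\ \cite{Rush} prove that it is \PS-complete to decide whether a given block $t^*$ can reach the left edge. Equivalently, $t^*$ has to reach the leftmost square $v^*$ of its row. Let $V$ be the set of squares, $L=|V|$, and $T$ the set of blocks.

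We take deterministic processes $e$ and $d_v$ for $v\in V$, and one non-deterministic process $p$. The nodes other than $\nin,\nfin$ are as follows. Write $K=\{c_1,\dots,c_{L+1}\}$.
\begin{itemize}
\item For $v\in V$ and $t\in T$, a node $[v,t]$ with domain $\{d_v,p\}$ and results $T\cup\{\mathit{exit}\}$. A result $t'\in T$ sends $d_v$ to $[v,t']$. It makes $p$ ready for $[v,t']$, and for all $[v',t']$ such that $t'$ is allowed to slide from $v'$ to $v$. The result $\mathit{exit}$ makes $p$ ready for $K$, and sends $d_v$ to $\nfin$ if $v\ne v^*$ and to $g$ if $v=v^*$.
\item A node $g$ with domain $\{d_{v^*},p\}$. Its only result, also called $\mathit{exit}$, sends $d_{v^*}$ to $\nfin$ and makes $p$ ready for $K$.
\item Nodes $c_1,\dots,c_{L+1}$ with domain $\{e,p\}$ and one result. The process $e$ visits them in this order and then goes to $\nfin$. After $c_1$, the process $p$ is ready for $g$ and all $[v^*,t]$ with $t\ne t^*$. After $c_i$ with $1<i\le L$, it is ready for $g$ and all $[v,t]$. After $c_{L+1}$ it is ready for $\nfin$.
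\end{itemize}
The node $\nin$ sends $e$ to $c_1$, and $d_v$ to $[v,t]$ where $t$ is the block initially on $v$. For the initially empty square $v_0$ we take an arbitrary block $t_0$, and $p$ is ready only for $[v_0,t_0]$.

Up to and including the first $\mathit{exit}$, a run describes a position of the puzzle. The empty square is the square $v$ of the last executed node, or $v_0$ at the start. Each other square $v'$ holds the block $t$ such that $d_{v'}$ is at $[v',t]$. Another step of $d_v$ leaves this position unchanged. A step at $[v',t]$ with $v'\ne v$ is possible only if $t$ is allowed to slide from $v'$ to $v$ and $d_v$ is at $[v,t]$, so it performs this move. Conversely, any legal move of $t$ from $v'$ to $v$ is simulated by a step of $d_v$ with result $t$, followed by a step of $d_{v'}$. So exactly the reachable positions can be described when the first $\mathit{exit}$ has been taken.

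After the $i$-th $\mathit{exit}$ only $c_i$ is enabled. After $c_1$ we have a deadlock iff $d_{v^*}$ is at $[v^*,t^*]$, that is, iff $t^*$ is on $v^*$. In all other situations we can proceed to the next $\mathit{exit}$. Indeed, after a result in $T$ the next node of the same $d_v$ is enabled. After $c_i$ with $1<i\le L$, some $d_v$ has not reached $\nfin$, since this takes $L+1$ exits in total, and its node is enabled. After $c_{L+1}$ all processes are at $\nfin$. Hence the negotiation is sound iff $t^*$ cannot reach $v^*$.
\end{proof}

\subsection{Very weakly non-deterministic negotiations with boundedly many non-deterministic processes}\label{sec:bounded-cyclic}

We start with the lower bound. It strengthens \cite[Theorem~5.3]{EKMW}, where the number of non-deterministic processes grows with the input, and it gives the whole middle column of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:barr}
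Soundness is \coNP-hard for det-acyclic, very weakly non-deterministic negotiations with a single non-deterministic process.
\end{prop}
\begin{proof}
Write a CNF formula $\varphi$ as a balanced formula. Barrington's construction \cite{Bar89} yields in polynomial time variable indices $i_t$ and permutations $\pi_t^0,\pi_t^1$ of $\{1,\dots,5\}$, for $1\le t\le L$, with the following property. For an assignment $\nu$, apply the permutations $\pi_t^{\nu(x_{i_t})}$ in the order $t=1,\dots,L$. The product is the identity if $\nu$ falsifies $\varphi$, and otherwise it is a fixed $5$-cycle that maps $1$ to $5$.

Take deterministic processes $d_{t,j}$ for $1\le t\le L$ and $1\le j\le5$, and one more process $p$. From $\nin$, the process $d_{t,j}$ goes to a node $m_{i_t}$, where $\dom(m_i)=\{d_{t,j}:i_t=i\}$. The result $b\in\{0,1\}$ of this node sends it to a node $n^b_{t,j}$ with domain $\{d_{t,j},p\}$, from which it goes to $\nfin$. Put
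\[
S_{t,j}=\{n^0_{t,j},n^1_{t,j}\}\ \ (t\le L),\qquad S_{L+1,j}=S_{1,j+1}\ \ (j<5),\qquad S_{L+1,5}=\{\nfin\}.
\]
The process $p$ is ready for $S_{1,1}$ after $\nin$, and for $S_{t+1,\pi_t^b(j)}$ after $n^b_{t,j}$. For $t\le L$, the set $S_{t,j}$ has guard $d_{t,j}$.

A maximal run selects an assignment at the nodes $m_i$. If the product is the identity, then $p$ makes five passes through the levels $1,\dots,L$ and meets every $d_{t,j}$ exactly once, so the run is successful. Otherwise $p$ goes to $\nfin$ after one pass, and the run ends in a deadlock. So the negotiation is sound iff $\varphi$ is unsatisfiable.
\end{proof}

For the upper bound we compress a run to a deadlock by summarizing its loops. We first show that long runs contain loops, and then that non-deterministic processes cannot leave a loop prematurely.

\begin{lem}\label{lem:first}
Let $\Nn$ be sound and deterministic, let $m$ lie on a $d$-path from $\nin$, and let $X\subseteq\Proc$. If two $d$-paths from $m$ both reach a node whose domain includes $X$, then the first such node is the same on both.
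\end{lem}
\begin{proof}
Suppose first that $X=\{d'\}$ with $d'\notin\dom(m)$. By Lemma~\ref{lem:lift} with $Q=\{d\}$, the node $m$ occurs in a successful run. So $\Nn_{\{d,d'\}}$ has a reachable configuration in which $d$ is at $m$. This restriction is sound, so from there $d'$ can move alone until it waits at some $d$-node $y$. Now any $d$-path from $m$ can be executed until it arrives at its first $d'$-node. That node must be $y$, since otherwise we reach a deadlock.

The general case follows by induction on the length of the first path. If $X\subseteq\dom(m)$ there is nothing to prove. Otherwise take $d'\in X\setminus\dom(m)$. Both paths have the same first $d'$-node, no earlier node has a domain including $X$, and we continue from that node.
\end{proof}

\begin{defi}
Let $f\,(n,b)$ be a factor of a run of a deterministic negotiation, where $f$ starts with a location of $n$. We call $f$ a \emph{loop at $n$}, with \emph{closing location} $(n,b)$, if every node of $f$ whose domain meets $\dom(n)$ has its domain included in $\dom(n)$.
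\end{defi}

\begin{lem}\label{lem:loop}
In an initial run of a sound deterministic negotiation, every factor of length greater than $|N|\cdot|\Proc|$ contains a loop together with its closing location.
\end{lem}
\begin{proof}
Some node $m$ occurs more than $|\Proc|$ times in the factor. Fix $d\in\dom(m)$, and let $\pi$ be the path of $d$ in the factor. We claim that some subpath of $\pi$ is a circuit dominated by its first node.

Suppose not. The occurrences of $m$ cut out consecutive circuits $\gamma_1,\dots,\gamma_r$ of $\pi$, with $r\ge|\Proc|$. By (K2), $\gamma_j$ has a dominating node. Its domain $X_j$ strictly includes $\dom(m)$. By (K2) for $\gamma_j\gamma_{j+1}$, the sets $X_j$ and $X_{j+1}$ are comparable.

Assume that $X_j\subseteq X_{j+1}$. By Lemma~\ref{lem:first}, the first node whose domain includes $X_j$ is the same node $z$ in $\gamma_j$ and in $\gamma_{j+1}$. Consider the circuit between these two occurrences of $z$. A dominating node of it has a domain including $\dom(z)=X_j$. So it is $z$ or lies in $\gamma_j$, and in both cases its domain is $X_j$. Thus $z$ dominates this circuit, contrary to our supposition. Therefore $X_1\supsetneq\dots\supsetneq X_r\supsetneq\dom(m)$, which is impossible. This proves the claim.

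Let $\gamma$ be a circuit as in the claim, with first node $n$, and let $f$ be the corresponding factor of the run. For $d'\in\dom(n)$, the $d'$-nodes of $f$ form a circuit $\gamma'$ from $n$ to $n$. A dominating node of $\gamma\gamma'$ contains $d$ and occurs in $f$, so it lies on $\gamma$. Hence all nodes of $\gamma'$ have their domain included in $\dom(n)$, and $f$ is a loop.
\end{proof}

From now on $\Nn$ is very weakly non-deterministic. We need one anti-pattern.

\begin{defi}
An \emph{escape} consists of a location $(m,a)$, a non-deterministic process $p\in\dom(m)$ and a process $d\in D$ with the following property. If $q$ is the guard of $\delta(m,a,p)$, then $\Nn_{\{d,q\}}$ has a run from some reachable configuration back to itself that contains $(m,a)$ and no $q$-node.
\end{defi}

\begin{lem}\label{lem:escape}
If $\Nn$ has an escape, then it is unsound.
\end{lem}
\begin{proof}
Suppose that $\Nn$ is sound, and let $y$ be the run in the definition. By Lemma~\ref{lem:lift}, there are $x,z$ such that $xy^tz$ is a successful run of $\Nn_{\{d,q\}}$ for every $t$. By the same lemma, $\Nn$ has a successful run with at least $t$ occurrences of $(m,a)$ and at most $|xz|$ executions of $q$-nodes. But after each occurrence of $(m,a)$, except possibly the last, the next step of $p$ executes a $q$-node. So $t-1\le|xz|$ for every $t$, which is absurd.
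\end{proof}

\begin{thm}\label{thm:vw-bounded}
For every fixed $k\ge1$, soundness of very weakly non-deterministic negotiations with at most $k$ non-deterministic processes is \coNP-complete.
\end{thm}
\begin{proof}
Hardness is Proposition~\ref{prop:barr}. We show that unsoundness is in \NP. Unsoundness of $\Nd$ and the existence of an escape can be tested in polynomial time, and each implies that $\Nn$ is unsound. So assume that $\Nd$ is sound and that there is no escape. By Lemma~\ref{lem:dead}, it remains to certify that a deadlock is reachable.

\smallskip\noindent\emph{The certificate.}
A \emph{shortcut} is a tuple $(n,P,s,s')$, where $n$ is a node, $P$ is a set of non-deterministic processes, and $s,s'$ assign ready sets to the processes of $P$. Its participants are $\dom_D(n)\cup P$. It can be applied when all processes of $\dom_D(n)$ are at $n$ and each $p\in P$ has ready set $s(p)$. Its only effect is to replace $s$ by $s'$. An \emph{extended run} is a sequence of locations and shortcuts, called \emph{steps}, that can be applied in turn. Adjacent steps without common participants commute. The locations of an extended run form a run of $\Nd$.

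Let $\ell=|N|\cdot|\Proc|$, let $M$ be the number of ready sets, and let $H=(\ell+1)M^k$. An extended run that has at most $\ell$ locations and repeats no configuration has length at most $H$. Let $\Delta$ be the least set that contains a shortcut $(n,P,s,s')$ whenever
\begin{enumerate}
\item the guards of $s(p)$ and $s'(p)$ belong to $\dom_D(n)$ for all $p\in P$, and
\item some extended run of length at most $H$ has the same effect as the shortcut whenever the shortcut can be applied, involves only its participants, and uses only shortcuts from $\Delta$.
\end{enumerate}
By induction, each shortcut of $\Delta$ can be expanded into a run of $\Nn$. For fixed $k$ there are polynomially many shortcuts. A certificate lists some shortcuts, each justified as in (2) using earlier ones. It ends with an extended run of length at most $H$, over these shortcuts, from the initial configuration to a deadlock. A certificate has polynomial size, can be checked in polynomial time, and proves that a deadlock is reachable.

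\smallskip\noindent\emph{Existence of a certificate.}
Suppose that a deadlock is reachable. Among the extended runs over $\Delta$ from the initial configuration to a deadlock, choose one with the fewest locations, and subject to this a shortest one. It repeats no configuration. If its locations contain no loop of $\Nd$, then by Lemma~\ref{lem:loop} there are at most $\ell$ of them, and we are done.

Otherwise take a loop with the fewest locations, say at $n$. By Lemma~\ref{lem:loop} it has at most $\ell$ locations. Let $f$ be the factor of the extended run that starts with the first location of the loop and ends just before the closing location. Put $X=\dom_D(n)$. Call a step of $f$ \emph{inner} if it has a participant in $X$, and \emph{outer} otherwise. We make three observations.

(a) All deterministic participants of an inner step are in $X$. For locations this is the definition of a loop. For a shortcut at a node $m$, some process of $X$ waits at $m$. It executes $m$ later in $f$ or at the closing location, so $\dom_D(m)\subseteq X$.

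(b) If a non-deterministic process takes part in a step, then the guard of its ready set before the step takes part too. For locations this is the definition of a guard, and for shortcuts it is (1).

(c) After an inner step, each of its non-deterministic participants $p$ has a ready set whose guard is in $X$. For shortcuts this follows from (1) and (a). For a location $(m,a)$, suppose that the guard $q$ of $\delta(m,a,p)$ is not in $X$, and take $d\in\dom_D(m)$. Project the locations before $f$ to $\{d,q\}$, which gives a reachable configuration of $\Nn_{\{d,q\}}$. By (a), the locations of $d$ in $f$ do not involve $q$. They lead $d$ from $n$ back to $n$, and they include $(m,a)$. This is an escape, contrary to our assumption.

By (a)--(c), no process takes an outer step after an inner step of $f$. So $f$ can be rearranged as $f_{\mathrm{out}}f_{\mathrm{in}}$, with the outer steps first. The rearranged extended run is still minimal, so it repeats no configuration, and $f_{\mathrm{in}}$ has length at most $H$. The processes of $X$ are at $n$ before and after $f_{\mathrm{in}}$. Let $P$ be the set of non-deterministic participants of $f_{\mathrm{in}}$, and let $s,s'$ give their ready sets before and after it. By (a)--(c), the shortcut $(n,P,s,s')$ satisfies (1), and $f_{\mathrm{in}}$ witnesses (2). So it belongs to $\Delta$. Substituting it for $f_{\mathrm{in}}$ reduces the number of locations, a contradiction.
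\end{proof}

\section{Conclusions}\label{sec:conc}

Theorems~\ref{thm:nl}, \ref{thm:logcfl} and~\ref{thm:conp} give the first column of Theorem~\ref{thm:main}. Proposition~\ref{prop:barr} and the upper bound of Section~\ref{sec:def} give the second, and Theorems~\ref{thm:pspace-vw}, \ref{thm:pspace-w} and~\ref{thm:vw-bounded} give the third.

The classification separates two sources of hardness. One is conflicts, which are hard to detect even without cycles, and which guards rule out. The other is the freedom of a non-deterministic process to visit concurrent nodes in different orders, which requires circuits through its nodes. When both are excluded, soundness is no harder than for deterministic negotiations.

\subsection*{Future work}
For $k$ non-deterministic processes, the algorithm of Theorem~\ref{thm:logcfl} runs in time $|\Nn|^{O(k)}$. We do not know whether the problem is fixed-parameter tractable in $k$. It would also be interesting to see whether the reduction rules of \cite{DEH19} extend to the nd-acyclic, very weakly non-deterministic negotiations of Theorem~\ref{thm:nl}.

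\end{document}
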